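# Random intersecting families of sets and permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the largest intersecting subfamilies of a random $k$-uniform hypergraph on $n$ vertices are stars, for $k$ of order $\sqrt{n\log n}$. Two obstructions compete in this range, and we prove the conjecture of Hamm and Kahn that there are no others. In particular, their theorem for $k<\sqrt{cn\log n}$ extends from $c<1/4$ to $c<1/2$, as they predicted. Moreover, we find the sharp threshold, both for this problem and for $t$-intersecting subfamilies of a random set of permutations. The proofs combine stability results that hold down to the threshold with an exchange argument of Balogh, Morris and Samotij.

## 1. Introduction

Many extremal theorems remain true when the underlying structure is replaced by a sparse random subset. The work of Conlon and Gowers [7] and Schacht [21] explains this phenomenon in great generality, but describes the optimal configurations only up to a small error. The study of their exact structure goes back to Babai, Simonovits and Spencer [2]. For triangle-free graphs the threshold was found by DeMarco and Kahn [8]. For sum-free subsets of $\mathbb Z_{2n}$, Balogh, Morris and Samotij [6] found the sharp threshold.

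In this paper we consider the theorem of Erdős, Ko and Rado [11]. A family of sets is a *clique* if every two of its members intersect, and is *trivial* if all its members share a point. A hypergraph is *EKR* if all of its largest cliques are trivial. Let $\mathcal H$ contain each $k$-subset of $[n]$ independently with probability $p$. We write
$$m=p\binom nk\qquad\text{and}\qquad \varphi=p\binom{n-1}{k-1}$$
for its expected size and expected degree, and $\Delta$ for its maximum degree.

Balogh, Bohman and Mubayi [3] asked for which $p$ the hypergraph $\mathcal H$ is EKR with high probability, and obtained results for $k\le n^{1/2-\varepsilon}$. Balogh, Das, Delcourt, Liu and Sharifzadeh [4] gave a sufficient condition for $k\le n/4$, but when $k$ is close to $\sqrt n$ it requires $\varphi$ to be exponential in $k$. Gauy, Hàn and Oliveira [14] studied the asymptotic size of the largest clique, and Hamm and Kahn [16] treated $n=2k+1$ with $p$ close to $1$. The model in which one instead deletes edges of the Kneser graph at random behaves differently; see [5, 22].

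The most precise results are those of Hamm and Kahn [15], who identified two obstructions. Let $q$ be the probability that two independent uniformly random $k$-sets intersect, and put
$$\Lambda(u)=\binom mu q^{\binom u2}.$$
Heuristically, $\Lambda(u)$ is the expected number of *generic* cliques of size $u$, whose members intersect by chance. The second obstruction is a *Hilton–Milner family* (after [17]), that is, a non-trivial clique in which some vertex lies in all edges but one.

Hamm and Kahn proved that if $k<\sqrt{cn\log n}$ for a fixed $c<1/4$, and $\Lambda(\Delta)\to0$ in probability, then $\mathcal H$ is EKR with high probability. They predicted that this holds for every $c<1/2$, and observed that it fails for $c>1/2$. They also conjectured [15, Conjecture 1.4] that, for every $k$, the hypergraph is EKR with high probability whenever both obstructions are unlikely to reach size $\Delta$. (The condition on $\Lambda$ is waived when $\Delta\le2$.)

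Our main result proves the prediction. Together with [15], it also proves the conjecture for all $k=O(\sqrt{n\log n})$.

**Theorem 1.1.** *Fix $C\ge1$, and suppose that $k^2=cn\log n$, where $1/5\le c=c(n)\le C$. For every $p=p(n)$, with high probability at least one of the following holds:*

*(a) $\mathcal H$ is EKR;*

*(b) $\Delta\ge3$ and $\Lambda(\Delta)>1$;*

*(c) $\mathcal H$ contains a Hilton–Milner family with at least $\Delta$ edges.*

*Moreover, if $\limsup c<1/2$ and $\Lambda(\Delta)\to0$ in probability, then $\mathcal H$ is EKR with high probability.*

We also locate the threshold. The dominant obstruction changes at $c=1/2$.

**Theorem 1.2.** *Let $k$ be as in Theorem 1.1, and let $\varphi=a\cdot\max\{1,c+\frac12\}\,n^c\log n$, where $a=a(n)$ is bounded away from zero. Then*
$$\mathbb P(\mathcal H\text{ is EKR})\to\begin{cases}0&\text{if }\limsup a<1,\\1&\text{if }\liminf a>1.\end{cases}$$

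We make no claim about the conjecture when $k\gg\sqrt{n\log n}$.

Our second setting is the symmetric group. A family in $S_n$ is *$t$-intersecting* if any two of its members agree in at least $t$ places. A *$t$-coset* consists of all permutations that take prescribed values in $t$ prescribed places. For fixed $t$ and large $n$, the $t$-cosets are the largest $t$-intersecting families. This was conjectured by Frankl and Deza [12] and proved by Ellis, Friedgut and Pilpel [10]; see also [9, 19].

Balogh, Das, Delcourt, Liu and Sharifzadeh [4] transferred this theorem to the $p$-random subset of $S_n$ when $p(n-t)!\ge4^{(1+o(1))n}$, and we know of no better bound. We show that the threshold is logarithmic, and determine the constant. Let $y^*=2/\log\frac e{e-1}$, and let $a_t$ be the unique solution in $(0,y^*)$ of
$$a-y^*+y^*\log(y^*/a)=2t.$$
For example, $a_1\approx1.40$.

**Theorem 1.3.** *Fix $t\ge1$, and let $p=a\log n/(n-t)!$, where $a=a(n)$ is bounded away from zero. The probability that every largest $t$-intersecting subfamily of the $p$-random subset of $S_n$ lies in a $t$-coset tends to*
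$$\begin{cases}0&\text{if }\limsup a<a_t,\\1&\text{if }\liminf a>a_t.\end{cases}$$

We follow the strategy of [6]. A stability theorem shows that an optimal family arises from an extremal one by adding a small set $S$ and deleting a set $T$. One then counts such pairs inside the random set, using the fact that each element of $T$ is deleted because of a conflict, and finds that the smallest exchanges are the most likely.

Here the stability theorem must hold right down to the threshold, so we prove it directly. The main new ingredient is Lemma 3.1, an accurate estimate for the probability that a random set meets many overlapping sets. Comparing a clique with the star at a popular vertex, and reducing large $p$ to small $p$, are also features of [15].

Section 2 collects our tools, and Section 3 proves the stability theorem for sets. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

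## 2. Preliminaries and tools

### 2.1. Notation

We write $L=\log n$, and $\mathcal K_p$ for the $p$-random subfamily of a family $\mathcal K$. We pass to subsequences whenever convenient. A permutation $\sigma$ is identified with its set of *cells* $(i,\sigma(i))$, so that both settings concern $t$-intersecting families of sets.

A family is *thin* if any two of its members share at most $L^2$ points. It is *$\varepsilon$-concentrated* if some $t$ points lie together in all but at most an $\varepsilon$-fraction of its members.

### 2.2. Probabilistic tools

We use the inequalities of Chernoff and Hoeffding [18, Chapter 2]. In particular, if $Y$ is binomial with mean at least $M$, and $0<b\le M$, then
$$\mathbb P(Y\le b)\le e^{-M}(eM/b)^b.\tag{1}$$

We also need a standard consequence of Talagrand's inequality [1, Section 7.7]. If $\omega$ is the size of the largest clique among finitely many independent random sets, then for all $u,s>0$,
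$$\mathbb P(\omega\ge u)\,\mathbb P(\omega\le u-s\sqrt u)\le e^{-s^2/4}.\tag{2}$$

### 2.3. Two general lemmas

The first lemma allows us to prove stability for a single clique size and a single density.

**Lemma 2.1.** *Fix $t$ and $0<\varepsilon<1/4$, and let $u\ge L$ and $p'\le p$. Suppose that with high probability every $t$-intersecting subfamily of $\mathcal K_{p'}$ of size $u$ is thin and $\varepsilon$-concentrated. Then with high probability every $t$-intersecting $\mathcal F\subseteq\mathcal K_p$ with $|\mathcal F|\ge2up/p'$ is $2\varepsilon$-concentrated. If $p=p'$, it suffices that $|\mathcal F|\ge u$.*

*Proof.* Suppose that $\mathcal F$ is not $2\varepsilon$-concentrated, and take a uniformly random ordered sample of $u$ of its members. If the sample is thin and $\varepsilon$-concentrated, then the relevant $t$ points lie in two of the sampled sets. There are at most $u^2L^{2t}$ ways to choose two positions and, once the sets in those positions are known, $t$ of their common points.

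For each choice, at least a $2\varepsilon$-fraction of the other members of $\mathcal F$ fail to contain these points. By Hoeffding's inequality, the probability that at most $\varepsilon u$ sampled sets fail to do so is at most $e^{-\varepsilon^2u}$. So the sample is thin and $\varepsilon$-concentrated with probability $o(1)$.

Now suppose that $\mathcal K_p$ contains such a $t$-intersecting family $\mathcal F$ of the stated size. Keep each member of $\mathcal K_p$ with probability $p'/p$. With high probability at least $u$ members of $\mathcal F$ survive, and $u$ random survivors form a uniform sample of $\mathcal F$. The resulting copy of $\mathcal K_{p'}$ therefore violates the hypothesis with conditional probability $1-o(1)$. ∎

The second lemma produces generic cliques. The combination of a weak second moment bound with concentration is due to Frieze [13].

**Lemma 2.2.** *Let $B,B_1,\dots,B_M$ be independent and identically distributed random sets, let $0<q<1$, and let $u\to\infty$. Call certain cliques* good, *where the empty clique and all subfamilies of good cliques are good. Suppose that adding $B$ to a good clique of size $j<u$ gives a good clique with probability $(1+o(1))q^j$, uniformly. If $(u/M)q^{-u/2}\to0$, then with high probability $B_1,\dots,B_M$ contain a clique of size $(1-o(1))u$.*

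*Proof.* Let $Y$ count the $u$-sets of indices that give good cliques. Each does so with probability $e^{o(u)}q^{\binom u2}$. Given that one does, another that shares $i$ indices with it does so with probability $e^{o(u)}q^{\binom u2-\binom i2}$. Hence
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le e^{o(u)}\sum_{i=0}^u\binom ui\Big(\frac uM\Big)^iq^{-iu/2}=e^{o(u)}.$$
Thus $\mathbb P(Y>0)\ge e^{-o(u)}$, and (2) completes the proof. ∎

## 3. Generic cliques

In this section and the next, $t=1$ and $k$ is as in Theorem 1.1. Put
$$\rho=k/n,\qquad\vartheta=1-q,\qquad\lambda=\log(1/q),\qquad\mu=\varphi\vartheta.$$
Then $\rho=n^{-1/2+o(1)}$ and $\lambda\sim\vartheta\sim n^{-c}$.

A uniformly random $k'$-subset of an $n'$-set misses a given $b$-subset with probability $\prod_{j<k'}(1-b/(n'-j))$. Suppose that $n'=n-kL^{O(1)}$, $k'=k-L^{O(1)}$ and $b=ik-L^{O(1)}$, where $1\le i\le L^5$. Taking logarithms shows that this probability is
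$$\big(1\pm n^{-1/2+o(1)}\big)\vartheta^i.\tag{3}$$

The following lemma says that the events of meeting different sets are almost independent, even though the sets may cover $[n]$ many times over.

**Lemma 3.1.** *Let $Z\subseteq[n]$ with $|Z|\le L^5$, and let $k-L^5\le k'\le k$. Let $A_1,\dots,A_j$ be a thin family of $k$-sets, where $j\le L^2/\vartheta$, such that no point outside $Z$ lies in more than $1/\vartheta$ of them. Then a uniformly random $k'$-subset of $[n]\setminus Z$ meets all of them with probability $(1+O(n^{-1/3}))q^j$.*

*Proof.* For $0\le h\le\lceil L^2\rceil$, an *$h$-system* consists of a set $V\subseteq[n]$, an integer $k'$, and a thin family $A_1,\dots,A_j\subseteq V$ such that:

- $|V|\ge n-L^5-2hk$;
- $k'$ and all the sizes $|A_l|$ lie in $[k-L^5-2hL^2,\,k]$;
- $j\le L^2/\vartheta$, and every point lies in at most $1/\vartheta$ of the sets.

Let $E_h$ be the maximum of $|P/q^j-1|$ over all $h$-systems, where $P$ is the probability that a uniform $k'$-subset of $V$ meets every $A_l$. Trivially $E_h\le e^{2L^2}$. We shall prove that
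$$E_h\le n^{-2/5}(1+E_{h+1}).\tag{4}$$
Iterating gives $E_0=O(n^{-2/5})$, which implies the lemma.

Fix an $h$-system and $i<j$, and set $Q=(1+E_{h+1})q^i$. For $U\subseteq V$, let $P_i(U)$ be the probability that a uniform $k'$-subset of $U$ meets $A_1,\dots,A_i$. Let $\deg(y)$ be the number of these $i$ sets that contain $y$.

**Claim.** $|P_i(V)-P_i(V\setminus A_{i+1})|=O(\rho L^4Q)$.

We delete the points of $A_{i+1}$ one at a time. Let $V\setminus A_{i+1}\subseteq U\subseteq V$, let $x\in U\cap A_{i+1}$, and let $B$ be a uniform $(k'-1)$-subset of $U\setminus\{x\}$. Let $\pi$ be the probability that $B$ meets all of $A_1,\dots,A_i$. For $y\in U$, let $g(y)$ be the probability that $B\cup\{y\}$ meets them all but $B$ does not.

In the latter event, $B$ misses some $A_l$ containing $y$, and meets every set not containing $y$. By (3), it misses a given $A_l$ with probability at most $2\vartheta$. Conditioned on this, it is uniform in $U\setminus(A_l\cup\{x\})$. The sets not containing $y$, restricted to this ground set, form an $(h+1)$-system. Since $q^{-\deg(y)}\le3$, we obtain
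$$g(y)\le6\vartheta\deg(y)\,Q.$$

Now
$$P_i(U\setminus\{x\})=\pi+\frac1{|U|-k'}\sum_{y\ne x}g(y)$$
and
$$P_i(U)=\frac{k'}{|U|}\big(\pi+g(x)\big)+\Big(1-\frac{k'}{|U|}\Big)P_i(U\setminus\{x\}).$$
As $\sum_y\deg(y)\le ik$, it follows that
$$|P_i(U)-P_i(U\setminus\{x\})|=O\big(\rho\vartheta(\deg(x)+i\rho)Q\big).$$
Thinness gives $\sum_{x\in A_{i+1}}\deg(x)\le iL^2$. Also $k\rho=O(L)$ and $i\vartheta\le L^2$, so summing over $x$ proves the claim.

Let $\vartheta'$ be the probability that a uniform $k'$-subset of $V$ misses $A_{i+1}$. Then
$$P_{i+1}(V)=P_i(V)-\vartheta'P_i(V\setminus A_{i+1}).$$
Since $P_i(V)\le Q$, the claim and (3) give
$$|P_{i+1}(V)-qP_i(V)|\le\vartheta n^{-1/2+o(1)}Q.$$
Dividing by $q^{i+1}$ and summing over $i<j$ proves (4). ∎

The critical range is $\mu=\Theta(L)$. There $\varphi\ge n^{1/5}$ and $m=n^{c+1/2+o(1)}$.

**Lemma 3.2.** *If $\mu=\Theta(L)$, then with high probability $\mathcal H$ is thin, all its degrees are $\varphi\pm L\sqrt\varphi$, and any two vertices lie in at most $1/\vartheta=o(\varphi)$ common edges.*

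*Proof.* Two random $k$-sets share at least $s$ points with probability at most $(ek\rho/s)^s$, which is at most $e^{-L^2}$ for $s=\lceil L^2\rceil$. The other statements follow from Chernoff's inequality, as the expected codegree is at most $\rho\varphi=o(1/\vartheta)$. ∎

Counting pairs of members shows that in a thin family of at most $1.1L/\vartheta$ sets,
$$\text{at most }2L^4\text{ points have degree at least }\lfloor1/\vartheta\rfloor.\tag{5}$$

Still assuming $\mu=\Theta(L)$, let $u_0$ be the least positive integer with $\Lambda(u_0)\le1$. The bounds $(m/u)^u\le\binom mu\le(em/u)^u$ give $u_0\sim L/\lambda$. For $u\sim u_0$ we have
$$\frac{\Lambda(u+1)}{\Lambda(u)}=\frac{m-u}{u+1}\,q^u=n^{-1/2+o(1)}.\tag{6}$$
Put $u_1=u_0+\lceil u_0n^{-1/3}\rceil$. We can now prove the stability theorem.

**Proposition 3.3.** *Fix $\varepsilon>0$, and suppose that $\mu=\Theta(L)$. With high probability every clique of size $u_1$ in $\mathcal H$ is thin and $\varepsilon$-concentrated.*

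*Proof.* Write $u=u_1$. By Lemma 3.2, it suffices to exclude thin cliques of size $u$ with maximum degree at most $(1-\varepsilon)u$. Their expected number is at most $m^u/u!$ times the probability that independent uniform $k$-sets $B_1,\dots,B_u$ form such a clique.

Specify the set $Z$ of points of degree greater than $1/\vartheta$, their degrees $d_x$, and the traces $T_i=B_i\cap Z$. By (5), $|Z|\le2L^4$. Given the degrees, there are at most $\prod_{x\in Z}\binom u{d_x}$ choices of traces.

Expose the sets in order. The set $B_i$ has trace $T_i$ with probability at most $\rho^{|T_i|}$. It must then meet, outside $Z$, every earlier set whose trace is disjoint from $T_i$, and Lemma 3.1 bounds the probability of this. At most $\sum_{x\in Z}\binom{d_x}2$ pairs of traces intersect. The expected number of the cliques in question is therefore at most
$$\frac{m^u}{u!}\,q^{\binom u2}e^{O(un^{-1/3})}\bigg(1+\sum_{1/\vartheta<d\le(1-\varepsilon)u}\binom ud\rho^dq^{-\binom d2}\bigg)^n.$$

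In the sum, $u/d\le2L$ and $\lambda d\le(1-\varepsilon+o(1))L$. Each term is thus at most
$$\big(2eL\rho\,e^{\lambda d/2}\big)^d\le n^{-\varepsilon d/3},$$
so the last factor is $1+o(1)$. Moreover, $m^u/u!\le\binom mu e^{2u^2/m}$ and $u/m=n^{-1/2+o(1)}$. The whole expression is therefore at most $2\Lambda(u_1)e^{O(un^{-1/3})}$, which tends to zero by (6). ∎

## 4. Uniform hypergraphs

We first explain the constant in Theorem 1.2. Stars have about $\mu/\vartheta$ edges and generic cliques have about $L/\vartheta$, so we need $\mu\ge L$. About $me^{-\mu}$ edges outside a given star meet all of its members, so we also need $\mu\ge\log m\sim(c+\frac12)L$.

We begin with the distribution of the maximum degree. Write $d(x)$ for the degree of $x$ in $\mathcal H$.

**Lemma 4.1.** *If $\mu=\Theta(L)$, then there is an integer $\Delta_0$ such that:*

*(i) $\mathbb P(d(x)\ge\Delta_0-L^5)\le2L/n$ for each vertex $x$;*

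*(ii) with high probability $\Delta\ge\Delta_0$, and all degrees but one are less than $\Delta-L^5$;*

*(iii) $\mathbb P(\Delta\in J)=o(1)$ for every interval $J$ of length at most $\sqrt\varphi/L^4$.*

*Proof.* Put $w=\sqrt\varphi/L^2$. Consider a binomial variable with success probability $p$ and mean $(1+o(1))\varphi$. Within $2L\sqrt\varphi$ of the mean, consecutive point probabilities have ratio $1+O(L/\sqrt\varphi)$. A shift by $O(w)$ therefore changes them by a factor $1+o(1)$. Deviations greater than $L\sqrt\varphi$ have probability $n^{-\omega(1)}$.

Let $\Delta_0$ be the largest integer with $\mathbb P(d(x)\ge\Delta_0)\ge L/n$. The preceding observations give (i), and also
$$\mathbb P(d(x)=b)\le\frac{5L}{nw}\qquad\text{for all }b\ge\Delta_0-L^5.\tag{7}$$

For distinct $x,y$, write $d(x)=Y_x+W$ and $d(y)=Y_y+W$, where $W$ is their codegree. These three variables are independent, and $W$ lies within $w$ of its mean with probability $1-n^{-\omega(1)}$. Conditioning on $W$ gives
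$$\mathbb P\big(d(x)=b,\,d(y)=b'\big)=(1+o(1))\,\mathbb P(d(x)=b)\,\mathbb P(d(y)=b')\pm n^{-\omega(1)},\tag{8}$$
uniformly in $b$ and $b'$. By Chebyshev's inequality, $\Delta\ge\Delta_0$ with high probability.

By (i), (7) and (8), the expected number of pairs of vertices whose degrees are at least $\Delta_0-L^5$ and differ by at most $L^5$ is $O(L^7/w)+o(1)=o(1)$. This proves (ii). Finally, (iii) follows from (ii), (7) and a union bound. ∎

Let $S$ be a family of $k$-sets avoiding $x$. Denote by $N_x(S)$ the set of edges of $\mathcal H$ that contain $x$ and are disjoint from some member of $S$. If $S$ is thin and has $s$ members, then (3) and Bonferroni's inequality show that $|N_x(S)|$ is binomial with mean at least $s\mu_s$, where
$$\mu_s=\mu\big(1-s\vartheta-n^{-1/3}\big).\tag{9}$$
For fixed $S$, it is independent of the edges that avoid $x$.

**Lemma 4.2.** *Suppose that $\mu=\Theta(L)$. Event (c) of Theorem 1.1 has probability $1-o(1)$ if $me^{-\mu}>L^2$, and probability $o(1)$ if $me^{-\mu}=o(L^{-2})$.*

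*Proof.* Suppose that $me^{-\mu}>L^2$. Condition on the edges through $x$, and assume that they satisfy the conclusions of Lemma 3.2. By Lemma 3.1 with $Z=\{x\}$, the proportion of $k$-sets avoiding $x$ that meet all these edges is
$$(1+o(1))q^{d(x)}=(1+o(1))e^{-\mu}.$$
The probability that none of these sets belongs to $\mathcal H$ is at most $e^{-L^2/2}$. So with high probability every star can be extended, and the extensions are non-trivial by the codegree bound.

For the second statement, we may assume that $\Delta\ge\Delta_0$. Event (c) then gives a vertex $x$ and an edge $A\not\ni x$ such that $|N_x(\{A\})|\le1$ and at least $\Delta_0-1$ edges through $x$ meet $A$. These two conditions concern disjoint sets of possible edges. By (1), (9) and Lemma 4.1(i), the expected number of such pairs is at most
$$nm\cdot O(\mu e^{-\mu})\cdot2L/n=o(1).\qquad∎$$

*Proof of the 0-statement in Theorem 1.2.* We may assume that $a$ converges to a limit in $(0,1)$. If $c\ge1/2$, then $me^{-\mu}=n^{\Omega(1)}$, and Lemma 4.2 applies.

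Suppose that $c\le1/2$, so that $\Delta\sim aL/\lambda$ with high probability. Fix $a'$ with $\lim a<a'<1$, and put $u=\lfloor a'L/\lambda\rfloor$. Call a clique good if it is thin and has maximum degree at most $1/\vartheta$.

Consider a good clique of size $j<u$. By Lemma 3.1, a random $k$-set extends it with probability at most $(1+o(1))q^j$. For the reverse inequality, let $Z$ consist of its points of degree $\lfloor1/\vartheta\rfloor$. By (5), a random $k$-set avoids $Z$ with probability $1-o(1)$. Given this, it meets every member with probability $(1+o(1))q^j\ge1/(2n)$. The probability that it destroys thinness is at most $je^{-L^2}$, which is negligible.

Since $m^2=o\big(\binom nk\big)$, we may condition on $|\mathcal H|\sim m$ and regard the edges as independent. Now $(u/m)q^{-u/2}=n^{(a'-1)/2+o(1)}$, so Lemma 2.2 gives a clique of size $(1-o(1))u>\Delta$. ∎

We turn to the exchange argument. Let $\mathcal F$ be a clique with $|\mathcal F|\ge\Delta$, let $x$ be a vertex, and let $S$ consist of the members of $\mathcal F$ that avoid $x$. Then
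$$\Delta\le|\mathcal F|\le d(x)-|N_x(S)|+|S|.\tag{10}$$
As in [6], it is essential to count only deletions that are forced. Allowing an arbitrary edge of the star to be deleted would cost a factor $\varphi$ for each member of $S$, and at $\mu\sim L$ that is too much once $c>1/4$.

Fix $K=20(C+4)$, $\delta=1/(10K)$ and $\varepsilon_0=\delta/500$.

**Lemma 4.3.** *Suppose that $L/2\le\mu\le KL$ and $me^{-\mu}\le L^2$. With high probability, $|N_x(S)|>2|S|$ for every vertex $x$ and every family $S\subseteq\mathcal H$ of edges avoiding $x$ with $L^5\le|S|\le\varepsilon_0\varphi$. If $\mu=KL$, the same holds whenever $1\le|S|\le\varepsilon_0\varphi$.*

*Proof.* We need only consider thin families. Put $s_0=\lfloor\delta/\vartheta\rfloor$. For $s\le s_0$, by (1) and (9), the expected number of pairs $(x,S)$ with $|S|=s$ and $|N_x(S)|\le2s$ is at most
$$n\Big(\frac{em}s\Big)^se^{-s\mu_s}\Big(\frac{e\mu}2\Big)^{2s}\le n\bigg(\frac{O(L^2)\,me^{-\mu}\,e^{\mu s\vartheta}}s\bigg)^s.\tag{11}$$
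If $s\le1/(\mu\vartheta)$, then $e^{\mu s\vartheta}\le e$. Otherwise $s\ge n^{1/6}$ and $e^{\mu s\vartheta}\le n^{1/10}$. The sum of (11) over $L^5\le s\le s_0$ is therefore $o(1)$. If $\mu=KL$, then $me^{-\mu}\le n^{-3}$, and the sum over $1\le s\le s_0$ is $o(1)$.

For larger families, note that $\mu\ge\log m-2\log L\ge(7/10-o(1))L$. Hence $M:=s_0\mu_{s_0}\ge0.68Ls_0$. By (1), the expected number of pairs with $|S|=s_0$ and $|N_x(S)|\le M/100$ is at most
$$n(em/s_0)^{s_0}e^{-0.94M}=o(1),$$
because $m/s_0=n^{1/2+o(1)}$. So with high probability every $S$ with at least $s_0$ members satisfies $|N_x(S)|>M/100>2\varepsilon_0\varphi$. ∎

The next lemma reduces the remaining exchanges to single edges.

**Lemma 4.4.** *Under the assumptions of Lemma 4.3, the following holds with high probability. Let $d(x)\ge\Delta_0$, and let $S\subseteq\mathcal H$ be a family of edges avoiding $x$ with $1\le|S|\le L^5$ and $|N_x(S)|\le|S|$. Then $|N_x(\{A\})|\le1$ for some $A\in S$.*

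*Proof.* We count counterexamples in which $S$ is thin and has size $s$. Put $T=N_x(S)$. Then $|T|\le s$, and at least $2s$ pairs in $S\times T$ consist of disjoint sets.

There are $n$ choices of $x$, and the expected number of choices of $S$ is at most $m^s$. Choose $|T|$, regard $T$ as a list, and specify $2s$ of the disjoint pairs; this can be done in at most $s\cdot s^{4s}$ ways. By (3), the expected number of lists of edges through $x$ that realise these pairs is at most
$$(2\varphi)^s\vartheta^{2s}=(2\mu\vartheta)^s.$$

No other edge through $x$ may be disjoint from a member of $S$. By (9), this has probability $O(e^{-s\mu})$. Finally, at least $\Delta_0-L^5$ edges through $x$ must meet every member of $S$, which has probability at most $2L/n$. These requirements concern disjoint sets of possible edges, so the expected number of counterexamples is at most
$$O(L)\sum_{1\le s\le L^5}s\big(2s^4\mu\vartheta\cdot me^{-\mu}\big)^s\le n^{-1/5+o(1)}.\qquad∎$$

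*Proof of Theorem 1.1.* If $\mathcal H$ is not EKR, then it contains a non-trivial clique $\mathcal F$ with $|\mathcal F|\ge\Delta$. When $\Delta\le2$, any three members of $\mathcal F$ form a Hilton–Milner family, so (a) or (c) holds. Put $\varepsilon=\varepsilon_0/10$. There are three cases.

**Case 1: $\mu\le L/2$.** If $m\le n^{1/10}$, then $n\varphi^3=o(1)$, so $\Delta\le2$ with high probability. Suppose that $m>n^{1/10}$. With high probability $1\le\Delta\le1.1\varphi+L^2$, and we have
$$\Lambda(\Delta)\ge\big((m/\Delta)\,e^{-\lambda\Delta/2}\big)^\Delta.$$
If $\varphi\ge L^4$, then $m/\Delta\ge n^{1/2-o(1)}$ and $e^{-\lambda\Delta/2}\ge n^{-1/3}$. Otherwise $m/\Delta\to\infty$ and $\lambda\Delta\to0$. Either way, $\Lambda(\Delta)>1$.

**Case 2: $L/2<\mu\le KL$.** By Lemma 4.2, we may assume that $me^{-\mu}\le L^2$. If (b) fails, then $\Delta\ge u_0$. We claim that, outside an event of probability $o(1)$, this implies $\Delta\ge u_1$.

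If $\varphi\le n^{3/5}$, then $u_1-u_0\le\sqrt\varphi/L^4$, and the claim follows from Lemma 4.1(iii). If $\varphi>n^{3/5}$, then $\mu\ge\log m-2\log L\ge(11/10-o(1))L$, so $\Delta>u_1$ with high probability.

Now suppose that (a) and (b) both fail, and let $\mathcal F$ be as above. By Proposition 3.3 and Lemma 2.1, some vertex $x$ lies in all but a $2\varepsilon$-fraction of $\mathcal F$. The remaining members form a family $S$ with $1\le|S|\le\varepsilon_0\varphi$, and $|N_x(S)|\le|S|$ by (10).

Lemma 4.3 gives $|S|<L^5$. By (10) and Lemma 4.1(ii), we have $d(x)=\Delta\ge\Delta_0$. Lemma 4.4 now gives an edge $A\in S$ that meets all but at most one edge through $x$. Together with the edges through $x$ that it meets, $A$ forms a clique of size at least $\Delta$. This clique is non-trivial by the codegree bound, so (c) holds.

**Case 3: $\mu>KL$.** We show that (a) holds with high probability. Since $m\le\mu n^{C+1}$, we have $nme^{-\mu/9}=o(1)$. By Chernoff's inequality, with high probability all degrees are $(1+o(1))\varphi$, and $|N_x(\{A\})|>\mu/2$ for every $x$ and every edge $A\not\ni x$.

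Put $\theta=KL/\mu$. Apply Proposition 3.3 at density $\theta p$, followed by Lemma 2.1. With high probability every clique of size at least $\varphi/2$ is $2\varepsilon$-concentrated. If (a) fails, then (10) gives a vertex $x$ and a family $S\subseteq\mathcal H$ avoiding $x$ with
$$\mu/2<|N_x(S)|\le|S|\le3\varepsilon\varphi.$$

Keep each edge of $\mathcal H$ with probability $\theta$, and let $S'$ be the surviving part of $S$. Since $\theta|S|\to\infty$, with high probability $1\le|S'|\le\varepsilon_0\theta\varphi$ and at most $2|S'|$ members of $N_x(S)$ survive. By the last assertion of Lemma 4.3, the surviving hypergraph contains such a configuration with probability $o(1)$. Hence (a) fails with probability $o(1)$.

It remains to prove the final statement. Suppose that $\limsup c<1/2$ and $\Lambda(\Delta)\to0$ in probability. If $m=O(1)$, then $\mathcal H$ is empty with probability bounded away from zero, which is impossible because $\Lambda(0)=1$. So $m\to\infty$, and Case 1 cannot occur, since there $\Lambda(\Delta)\ge1$ with high probability. Case 3 gives (a).

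In Case 2, we have $\Delta\ge u_0$ with high probability, so $\mu\ge(1-o(1))L$. Thus $me^{-\mu}\le n^{c-1/2+o(1)}$, and Lemma 4.2 excludes (c). The hypothesis excludes (b). ∎

*Proof of the 1-statement in Theorem 1.2.* By Case 3, we may assume that $\mu\le KL$. Since $\liminf a>1$, we have $\mu\ge(1+\Omega(1))L$ and $me^{-\mu}=n^{-\Omega(1)}$. The first inequality gives $\Delta>u_0$ with high probability. This excludes (b), because $\Lambda$ is decreasing between $u_0$ and $m$. The second excludes (c), by Lemma 4.2. ∎

## 5. The symmetric group

Fix $t\ge1$, and let $X$ be the $p$-random subset of $S_n$. In this section
$$q=1-1/e,\qquad\lambda=\log(1/q),\qquad\varphi=p(n-t)!=aL,$$
and $\Delta$ is the largest number of members of $X$ in a $t$-coset.

The constant $a_t$ arises as follows. A $(t-1)$-coset contains about $anL$ members of $X$, and two of them agree in a further place with probability about $q$. They should therefore contain a generic $t$-intersecting family of size $2L/\lambda=y^*L$. The threshold is the point at which $\Delta$ overtakes this quantity.

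We first prove an analogue of Lemma 3.1 by the switching method (see, e.g., [20]). Write $q_s=\mathbb P(\mathrm{Po}(1)\ge s)$. Since $q_1=q$ and $q_{s+1}\le q_s/(s+1)$, we have $q_s\le q^s$.

**Lemma 5.1.** *Let $n'=n-L^{O(1)}$ and $j=O(L)$, and let $F_0,\dots,F_j\subseteq[n']^2$ be disjoint. Suppose that $|F_0|=L^{O(1)}$, and that each other $F_l$ is a matching with $n-L^{O(1)}$ cells. Let $0\le s_1,\dots,s_j\le t$. The probability that a uniform $\sigma\in S_{n'}$ avoids $F_0$ and satisfies $|\sigma\cap F_l|\ge s_l$ for all $l\ge1$ is $(1+o(1))\prod_lq_{s_l}$.*

*Proof.* Put $F=\bigcup_{l\ge0}F_l$. Each row and column contains $L^{O(1)}$ cells of $F$. For $h=(h_1,\dots,h_j)$, let $N(h)$ count the permutations that avoid $F_0$ and have exactly $h_l$ cells in each $F_l$. Suppose that $\sum_lh_l\le L^3$.

Given $\sigma$ counted by $N(h+e_l)$, choose distinct rows $i,i',i''$ with $(i,\sigma(i))\in F_l$, and modify $\sigma$ by setting
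$$\sigma'(i)=\sigma(i''),\qquad\sigma'(i')=\sigma(i),\qquad\sigma'(i'')=\sigma(i').$$
Require the other five cells that are removed or added to lie outside $F$. There are $(h_l+1)(n^2-nL^{O(1)})$ such switchings from $\sigma$.

Conversely, a switching to a given $\sigma'$ counted by $N(h)$ is determined by its cell in $F_l$ and the row $i''$. There are $n^2-nL^{O(1)}$ valid choices. Hence $(h_l+1)N(h+e_l)=(1\pm n^{-1+o(1)})N(h)$, and so
$$N(h)=(1+o(1))\,N(0)\Big/\prod_lh_l!.$$

A uniform permutation avoids $F_0$ with probability $1-o(1)$. It has at least $r=\lceil L^3\rceil$ cells in $F_1\cup\dots\cup F_j$ with probability at most $(2j)^r/r!\le e^{-L^3}$. Summing over $h$ gives $N(0)=(1+o(1))e^{-j}\,n'!$. The lemma follows, since $\prod_lq_{s_l}\ge e^{-O(L)}$. ∎

For $y>a$, put $I_a(y)=a-y+y\log(y/a)$, and define $y(a)>a$ by $I_a(y(a))=2t$. The function $y(a)$ is increasing, and $y(a_t)=y^*$.

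**Lemma 5.2.** *Suppose that $a$ converges to a positive limit, and fix $y>\lim a$. The expected number of $t$-cosets with at least $yL$ members of $X$ is $n^{2t-I_a(y)+o(1)}$. Moreover, $\Delta=(y(a)+o(1))L$ with high probability.*

*Proof.* There are $n^{2t+o(1)}$ cosets, and the number $d$ of members of $X$ in each is binomial with mean $aL$. Stirling's formula gives the first assertion, and hence the upper bound on $\Delta$.

Let $b=\lceil yL\rceil$. Comparing consecutive point probabilities gives $\mathbb P(d\ge b-z)\le R^z\,\mathbb P(d\ge b)$ for all $z\ge0$, where $R$ is a constant. The number $W$ of members of $X$ common to two distinct cosets is binomial with mean $O(L/n)$. So both cosets have at least $b$ members with probability at most
$$\mathbb E[R^{2W}]\,\mathbb P(d\ge b)^2=(1+o(1))\,\mathbb P(d\ge b)^2.$$
Chebyshev's inequality gives the lower bound. ∎

*Proof of the 0-statement in Theorem 1.3.* We may assume that $a$ converges to a limit in $(0,a_t)$. Fix $y$ with $\lim y(a)<y<y^*$. A fixed $(t-1)$-coset contains $(1+o(1))anL$ members of $X$, which we may regard as independent uniform permutations of $n-t+1$ points.

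Call an intersecting family of these permutations good if it is thin and no cell lies in three of its members. Given a good family of size $j=O(L)$, apply Lemma 5.1 with $F_0$ the set of cells that lie in two members, and $F_l$ the remainder of the $l$th member. A random permutation destroys thinness with probability at most $j/\lfloor L^2\rfloor!$. It therefore extends the family with probability $(1+o(1))q^j$.

Since $\lambda y<2$, Lemma 2.2 gives a $t$-intersecting subfamily of $X$ of size $(y-o(1))L$. By Lemma 5.2, this exceeds $\Delta$. ∎

The following stability result plays the role of Proposition 3.3.

**Proposition 5.3.** *Fix $y>y^*$ and $0<\varepsilon<1/4$, and suppose that $a=O(1)$. With high probability every $t$-intersecting subfamily of $X$ of size $u=\lceil yL\rceil$ is thin and $\varepsilon$-concentrated.*

*Proof.* We have $\mathbb E|X|=O(Ln^t)$, and two random permutations share $r$ cells with probability at most $1/r!$. So $X$ is thin with high probability.

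Let $B_1,\dots,B_u$ be thin and $t$-intersecting. Let $Z$ be the set of cells that lie in at least $\sqrt L$ members, and put $T_i=B_i\cap Z$. Order the members so that $|T_i|$ is non-increasing, and write $\tau=\sum_i|T_i|$. We have $|Z|=O(L^4)$ and $|Z|\le\tau/\sqrt L$. Given $\tau$, there are therefore $e^{O(\tau\sqrt L)}$ choices for $Z$ and the traces.

Fix these data, and expose independent uniform permutations $B_1,\dots,B_u$ in order. At step $i$, let $Y$ be the set of cells outside $Z$ that lie in at least two earlier members, so that $|Y|=O(L^4)$. Specify $T'=B_i\cap Y$. The probability that $B_i\supseteq T_i\cup T'$ is at most $(2/n)^{|T_i|+|T'|}$.

For each $j<i$, the permutation $B_i$ must also contain at least $t-|T_i\cap T_j|-|T'\cap B_j|$ cells of $B_j\setminus(Z\cup Y)$. These sets are disjoint, so Lemma 5.1 applies after deleting the rows and columns of $T_i\cup T'$. Each cell of $Y$ lies in fewer than $\sqrt L$ earlier members. Summing over $T'$ thus contributes a factor of at most
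$$\big(1+2q^{-\sqrt L}/n\big)^{|Y|}=1+o(1).$$
Step $i$ therefore succeeds with probability at most
$$3\,(2/n)^{|T_i|}\prod_{j<i}q^{(t-|T_i\cap T_j|)_+}.$$

Put $\delta_i=(t-|T_i|)_+$ and $e_i=(|T_i|-t)_+$. Let $b$ be the number of pairs of indices whose traces are distinct and both of size $t$. Note that $\tau\le tu+\sum_ie_i$. The expected number of families in $X$ with the given data, multiplied by the number of choices of data with this value of $\tau$, has logarithm at most
$$\sum_i\delta_i\big(L-\lambda(i-1)\big)-\frac L2\sum_ie_i-\lambda b+O(L^{3/2}).\tag{12}$$

The sequence $\delta_i$ is non-decreasing. The sequence $L-\lambda(i-1)$ is decreasing, and its average is $-\Omega(L)$ because $\lambda y>2$. By Chebyshev's sum inequality, the first sum in (12) is at most $-\Omega(L)\sum_i\delta_i$.

If the family is not $\varepsilon$-concentrated, then either at least $\varepsilon u/2$ traces have size different from $t$, or $b\ge\varepsilon u^2/8$. In both cases (12) is $-\Omega(L^2)$. Summing over the $O(L^5)$ values of $\tau$ completes the proof. ∎

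*Proof of the 1-statement in Theorem 1.3.* Let $\mathcal C$ be the $t$-coset given by a set $T$ of $t$ cells. For a permutation $A\notin\mathcal C$, put $r=t-|A\cap T|\ge1$. Say that a member of $\mathcal C$ *conflicts* with $A$ if they agree in fewer than $t$ places. By Lemma 5.1, the proportion of $\mathcal C$ that does not conflict with $A$ is at most $q^r+o(1)$.

It suffices to show that with high probability every $t$-intersecting $\mathcal F\subseteq X$ with $|\mathcal F|\ge\Delta$ lies in a $t$-coset. Put $K=400t$.

**Case 1: $a\le K$.** We may assume that $a$ converges, and we write $y=\lim y(a)>y^*$. Let $\gamma>0$ be a sufficiently small constant. Call a coset *large* if it contains between $(y-\gamma)L$ and $(y+1)L$ members of $X$. By Lemma 5.2, the expected number of large cosets is at most $n^{1/4}$.

Condition on the number of members of $X$ in a large coset $\mathcal C$. The expected number of $A\in X\setminus\mathcal C$ with a given value of $r$ is $O(Ln^r)$. For each such $A$, the probability that at most $\gamma L$ members of $X\cap\mathcal C$ conflict with it is at most
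$$\binom{\lfloor(y+1)L\rfloor}{\le\gamma L}\big(q^r+o(1)\big)^{(y-2\gamma)L}\le n^{-3r/2},$$
since $\lambda y>2$ and $\gamma$ is small. So with high probability, for every large coset $\mathcal C$, every $A\in X\setminus\mathcal C$ conflicts with more than $\gamma L$ members of $X\cap\mathcal C$.

Choose $\varepsilon>0$ with $4\varepsilon(y+1)<\gamma$, and apply Proposition 5.3, with $y-\gamma$ in place of $y$, followed by Lemma 2.1. Every $\mathcal F$ as above has all but a $2\varepsilon$-fraction of its members in one coset. This coset is large, and fewer than $\gamma L$ members of $\mathcal F$ lie outside it. A single such member would exclude more than $\gamma L$ members of the coset, giving $|\mathcal F|<\Delta$. Hence there is none.

**Case 2: $a>K$.** By Chernoff's inequality, $\varphi/2\le\Delta\le2\varphi$ with high probability. At least a third of each coset conflicts with any permutation outside it. The expected number of pairs $(\mathcal C,A)$, with $A\in X\setminus\mathcal C$, for which at most $\varphi/4$ members of $X\cap\mathcal C$ conflict with $A$ is therefore at most
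$$n^{2t}\cdot\varphi n^t\cdot e^{-\varphi/100}=o(1).$$

Apply Proposition 5.3 at density $p'=pK/a$, with $y=5$ and $\varepsilon=1/40$, followed by Lemma 2.1. With high probability every $\mathcal F$ as above has at least $19/20$ of its members in one coset. Fewer than $\varphi/4$ members then lie outside this coset, and as in Case 1 it follows that none does. ∎
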